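\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,tcolorbox,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\IND}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sq}{|\cdot|^{1/2}}
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark.}\ ({\sc #1.})\ }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The uniform Dvoretzky--Kiefer--Wolfowitz inequality\\ for log-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well $N$ independent copies of an isotropic log-concave vector $X$
reproduce the distributions of the marginals $\inr{X,x}$, simultaneously for all
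$x$ in a set $A\subset S^{d-1}$. We determine
\[
\E\sup_{x\in A}\sup_{t\in\R}\Big|\frac1N\sum_{i=1}^N
\IND_{\{\inr{X_i,x}\le t\}}-\PROB\{\inr{X,x}\le t\}\Big|
\]
up to absolute constants, for every $X$, $A$ and $N$. This answers, for
log-concave vectors, a question of Bartl and Mendelson. We also close the
logarithmic gap in their bound in terms of $\gamma_1$: log-concave vectors need
exactly one logarithm, and their general function classes need two.

The proof combines the small-ball argument of Lugosi and Mendelson for uniform
ratio estimates with a contraction principle for thin slabs of a log-concave
measure.
\end{abstract}

\section{Introduction}

A sample reproduces the distribution function of the law from which it is drawn.
In high dimension one often needs this to be true for many one-dimensional
marginals at once, for instance in the analysis of trimmed means and of random
matrices. See Lugosi and Mendelson \cite{LM} and Bartl and Mendelson
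\cite{BMgauss,BMdkw,BMmarg} for recent results, and Gin\'e and Koltchinskii
\cite{GK} for the earlier theory.

Let $X$ be a random vector in $\R^d$ that is isotropic, meaning centred with
identity covariance, and let $X_1,\ldots,X_N$ be independent copies of $X$. For
$x\in S^{d-1}$, let $F_x$ be the distribution function of $\inr{X,x}$ and let
$F_{N,x}$ be its empirical counterpart. For a nonempty set $A\subset S^{d-1}$ put
\[
D_N(A)=\sup_{x\in A}\sup_{t\in\R}|F_{N,x}(t)-F_x(t)|~.
\]
If $A$ is a single point, the Dvoretzky--Kiefer--Wolfowitz inequality
\cite{DKW,Mas} shows that for every $\Delta>0$,
\begin{equation}\label{eq:dkw}
\PROB\big\{D_N(A)\le\sqrt\Delta\big\}\ge 1-2\exp(-c\Delta N)~,
\end{equation}
with $c=2$. If $A=S^{d-1}$, {\sc vc} theory gives \eqref{eq:dkw} for
$\Delta\ge Cd/N$. For the sets in between, {\sc vc} theory is of little help,
since a set of tiny diameter can generate a class of half-spaces whose dimension
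is proportional to $d$. Bartl and Mendelson \cite[Question 1.2]{BMdkw} asked, for
general classes of functions, under which conditions and for which $\Delta$
inequality \eqref{eq:dkw} holds.

A way around {\sc vc} theory was found by Lugosi and Mendelson \cite{LM}, who
needed uniform ratio estimates in order to analyse a mean estimator. In the
present setting, their idea is to replace $x$ by a nearby point $y$ of a net and
to use that
\begin{equation}\label{eq:LM}
\big|\IND_{\{\inr{X,x}\le t\}}-\IND_{\{\inr{X,y}\le t\}}\big|
\le \IND_{\{|\inr{X,y}-t|\le\delta\}}+\IND_{\{|\inr{X,x-y}|>\delta\}}~.
\end{equation}
A small-ball estimate controls the first term, and a localized Rademacher average
controls the second. The outcome holds above a \emph{critical level}, defined by
an entropy condition and a Rademacher condition. Necessity of such conditions is
not considered in \cite{LM}.

The best estimates to date are due to Bartl and Mendelson and involve Talagrand's
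functionals. A sequence $(T_n)_{n\ge0}$ of subsets of a metric space $(T,\varrho)$
is \emph{admissible} if $|T_0|=1$ and $|T_n|\le 2^{2^n}$, and
\[
\gamma_\alpha(T,\varrho)=\inf_{(T_n)}\sup_{x\in T}\sum_{n\ge0}2^{n/\alpha}\varrho(x,T_n)~.
\]
When no metric is indicated we use the Euclidean distance, denoted by $|\cdot|$,
or the $L_2$ distance in the case of functions. Consider a class ${\cal H}$ of
centred functions of variance one such that
\begin{equation}\label{eq:BMass}
\begin{array}{l}
\PROB\{|h-h'|\ge tL\|h-h'\|_{L_2}\}\le2e^{-t}
\ \text{ for distinct } h,h'\in{\cal H}\cup\{0\} \text{ and } t>0,\\[2pt]
\text{and every } h\in{\cal H} \text{ has a density bounded by } L.
\end{array}
\end{equation}
It is proved in \cite{BMdkw} that if $1\le\gamma_1({\cal H})\le N$, then the
analogue of \eqref{eq:dkw} for ${\cal H}$ holds, with constants depending on $L$,
when
\begin{equation}\label{eq:BM}
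\Delta\ge C\,\frac{\gamma_1({\cal H})}{N}\log^2\Big(\frac{eN}{\gamma_1({\cal H})}\Big)~.
\end{equation}
A principal example is the class of linear functionals of a log-concave vector.
In the reverse direction, for the Gaussian vector, $\Delta$ must be at least of
order $\gamma_1(A)/(N\log d)$ once $N$ exceeds a value that depends on $A$
\cite{BMgauss,BMdkw}. Thus the bounds differ by logarithmic factors when $N$ is
large. For moderate $N$ the parameter $\gamma_1$ can be far too pessimistic, as an
example below shows.

We show that for log-concave vectors a suitably defined critical level gives the
exact answer. Let $X^{(y)}$ be the vector $X$ conditioned on the event
$|\inr{X,y}|\le1$, and let $\eps_1,\eps_2,\ldots$ be independent symmetric signs,
independent of everything else.

\begin{definition}\label{def:crit}
For $\delta>0$ and $k=\lceil\delta N\rceil$, set
\begin{align*}
\Gamma(A,\delta)&=\inf_{(A_n)}\sup_{x\in A}\sum_{n\ge0}2^{n/2}
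\big(\dist(x,A_n)-\delta\big)_+^{1/2}~,\\
\Lambda_N(A,\delta)&=\sup_{y\in A}\ \E\sup_{x\in A,\ |x-y|\le2\delta}
\Big|\frac1k\sum_{i=1}^k\eps_i\inr{X^{(y)}_i,x-y}\Big|~.
\end{align*}
The infimum is over admissible sequences of $A$, and the $X_i^{(y)}$ are
independent copies of $X^{(y)}$. Call $\delta$ \emph{feasible} if
$\delta\ge N^{-1/2}$ and $\Gamma(A,\delta)\le\delta\sqrt N$. The \emph{critical
level} of $A$ is
\[
\rho_N(A)=\min\Big\{1,\ \inf_{\delta\ \mathrm{feasible}}
\big(\delta+\Lambda_N(A,\delta)\big)\Big\}~.
\]
\end{definition}

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every isotropic log-concave
vector $X$ in $\R^d$, every $A\subset S^{d-1}$ and every $N\ge1$,
\[
c\,\rho_N(A)\le\E D_N(A)\le C\rho_N(A)~.
\]
Moreover, writing $\rho=\rho_N(A)$,
\[
\begin{array}{ll}
\PROB\{D_N(A)\le\sqrt\Delta\}\ge1-e^{-\Delta N/2}&\text{if }\ \Delta\ge4C^2\rho^2~,\\[3pt]
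\PROB\{D_N(A)\le\sqrt\Delta\}\le e^{-c^2\rho^2N/2}&\text{if }\ \Delta\le c^2\rho^2/4~.
\end{array}
\]
\end{theorem}
\end{tcolorbox}

The two ingredients of $\rho_N(A)$ describe different scales. Above the scale
$\delta$, only the metric $\sq$ matters and the law of $X$ plays no role. Below
that scale the problem becomes linear, but with $\delta N$ observations in place
of $N$. This is roughly the number of sample points within distance $\delta$ of a
central hyperplane.

The dependence of the local term on the law of $X$ cannot be avoided. In
Appendix \ref{sec:poincare} we exhibit a set with $\gamma_1(A)$ of order $N$ for
which $\E D_N(A)\le CN^{-1/3}$ when $X$ is Gaussian, and $\E D_N(A)\ge c$ when $X$
has independent exponential coordinates. If one insists on a bound that does not
involve the law, Theorem \ref{thm:main} gives the following.

\begin{corollary}\label{cor:free}
Let $X$ be isotropic and log-concave, and let $A\subset S^{d-1}$.
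\begin{description}
\item{(i)} With $\gamma_*=1+\gamma_2(A,\sq)$,
\[
c\gamma_*\le\liminf_{N\to\infty}\sqrt N\,\E D_N(A)\le\sup_N\sqrt N\,\E D_N(A)\le C\gamma_*~.
\]
\item{(ii)} If $\gamma=\max\{1,\gamma_1(A)\}\le N$, then
\[
\E D_N(A)\le C\sqrt{\frac{\gamma}{N}\log\Big(\frac{eN}{\gamma}\Big)}~.
\]
\end{description}
\end{corollary}

Part (ii) removes one logarithm from \eqref{eq:BM}. Our next observation is that
the other one has to stay, and that under \eqref{eq:BMass} alone neither can be
removed. In both examples $n$ is proportional to $\log N$.

\begin{proposition}\label{prop:sharp}
There are absolute constants $c,C,L$ such that the following holds for every
$n\ge4$.
\begin{description}
\item{(i)} There are $d$ and $A\subset S^{d-1}$ with $\gamma_1(A)\le Cn$ such that,
for $N=16n^24^n$ and every isotropic log-concave vector in $\R^d$,
$\E D_N(A)\ge c\sqrt{n^2/N}$.
\item{(ii)} There is a class ${\cal H}$ satisfying \eqref{eq:BMass}, with
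$\gamma_1({\cal H})\le Cn$, such that for $N=2^{16n}$,
$\E\sup_{h\in{\cal H}}\|F_{N,h}-F_h\|_\infty\ge c\sqrt{n^3/N}$.
\end{description}
\end{proposition}

Let us describe the proof and its debts. The upper estimate follows the scheme of
\cite{LM}, with chaining on the net as in \cite{BMgauss,BMdkw}. The loss in
\eqref{eq:LM} comes from treating its two terms separately. We count instead, at
every dyadic scale, the points that are \emph{both} close to the hyperplane and
subject to a large oscillation. This calls for a Chevet-type inequality for
log-concave vectors restricted to a thin slab. We derive one from a version of
Borell's dilation argument \cite{Bor} and from the one-variable-at-a-time proof of
the contraction principle \cite{LT}.

For the Gaussian vector, the local term is essentially a localized mean width.
Such terms appear in the work of Oymak and Recht \cite{OR} and of Dirksen,
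Mendelson and Stollenwerk \cite{DMS} on hyperplane tessellations. From \cite{DMS}
and Dirksen and Strachan \cite{DS} we borrow the idea of proving a lower bound by
pushing the sample points nearest to a hyperplane across it. Their tool is the
Dvoretzky--Milman theorem, which is specific to the Gaussian case. We use instead
that the summands of a sum of log-concave vectors remain log-concave when the sum
is given.

The rest of the paper has four sections. Section \ref{sec:slabs} contains the
estimates on slabs and the contraction principle. In Section \ref{sec:cross} they
are used to count the points that cross a hyperplane. The two halves of Theorem
\ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. The
remaining proofs are in the Appendix.

\rem{the conditioning} The upper bound remains true with $X$ in place of
$X^{(y)}$. So does the lower bound, at the price of the Poincar\'e constant of $X$
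(Proposition \ref{prop:poincare}). That constant is bounded for product measures,
and its boundedness in general is the subject of the conjecture of Kannan,
Lov\'asz and Simonovits \cite{KLS}. Theorem \ref{thm:main} uses no such bound.

\rem{scope} For the general classes \eqref{eq:BMass} we determine only the worst
case, not the behaviour of each class. We do not treat the variance-dependent form
of \eqref{eq:dkw} studied in \cite{BMgauss}.

\rem{conventions} The letters $c,C$ denote positive absolute constants whose value
may change, and $\lesssim$ hides such a constant. We assume that $d\ge2$, appending
an independent Gaussian coordinate if necessary. The quantity
$\|F_{N,x}-F_x\|_\infty$ is continuous in $x$, so suprema over $A$ may be
restricted to finite subsets, provided that the bounds do not depend on the subset.

\section{Thin slabs of a log-concave measure}\label{sec:slabs}

From here on $X$ is isotropic and log-concave. We use the following classical
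facts, for which we refer to \cite{BGVV,Bor,LV}. For Borel sets,
\begin{equation}\label{eq:BM-ineq}
\PROB\{X\in B\}\ge\PROB\{X\in B_0\}^{1-\theta}\,\PROB\{X\in B_1\}^{\theta}
\quad\text{if }(1-\theta)B_0+\theta B_1\subset B~.
\end{equation}
Log-concavity is preserved by linear maps, by convolution and by conditioning on
convex sets. There are absolute constants $a\le1/4$ and $c_0\le1$ such that every
isotropic log-concave density $f$ on $\R$ or $\R^2$ satisfies
\begin{equation}\label{eq:density}
c_0\IND_{\{|z|\le a\}}\le f(z)\le Ce^{-c|z|}~,
\end{equation}
and on $\R$ one also has $f\le1$. A log-concave real variable is at least its mean
with probability at least $1/e$ (Gr\"unbaum's inequality). Finally, if $Z$ is
log-concave and $\|\cdot\|$ is a seminorm with $\PROB\{\|Z\|>s\}\le1/3$, then
$\E\|Z\|\lesssim s$ (Borell's lemma).

Write $H(x,t)=\{z:\inr{z,x}>t\}$. For a bounded set $K\subset\R^d$ and a random
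vector $Z$ with independent copies $Z_i$, put
\[
\|z\|_K=\sup_{v\in K}|\inr{z,v}|~,\qquad
R_k(Z,K)=\E\Big\|\sum_{i=1}^k\eps_iZ_i\Big\|_K~.
\]
The function $k\mapsto R_k(Z,K)$ is nondecreasing and subadditive.

The first lemma is two-dimensional. Estimates of this kind are well known; see,
e.g., Balcan and Long \cite{BaL}.

\begin{lemma}\label{lem:plane}
For all $x,y\in S^{d-1}$, $t\in\R$, $v\in\R^d$ and intervals $I$,
\begin{align}
\PROB\{X\in H(x,t)\triangle H(y,t)\}&\le C_1|x-y|~,\label{eq:wedge-up}\\
\PROB\{X\in H(x,0)\triangle H(y,0)\}&\ge c_1|x-y|~,\label{eq:wedge-low}\\
\E|\inr{X,v}|\IND_{\{\inr{X,y}\in I\}}&\le C|I||v|~,\label{eq:strip}
\end{align}
where $c_1$ and $C_1$ are absolute constants.
\end{lemma}

\begin{proof}
Project on a plane that contains the two relevant vectors and use
\eqref{eq:density}. The symmetric difference in \eqref{eq:wedge-up} is contained
in $\{z:|\inr{z,y}-t|\le|x-y||z|\}$. This set meets the disc of radius $s$ in a set
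of area at most $4|x-y|s^2$, and it remains to write
$e^{-c|z|}=\int_{|z|}^\infty ce^{-cs}ds$. The set in \eqref{eq:wedge-low} consists
of two sectors of angle at least $|x-y|$. For \eqref{eq:strip}, integrate
$|z|e^{-c|z|}$ over a strip.
\end{proof}

In what follows $L$ denotes a closed, convex, centrally symmetric set with
nonempty interior, possibly unbounded. The next lemma compares thin slabs with the
thick slab that defines $X^{(y)}$. The important feature is that the thickness $h$
does not affect the dilation factors.

\begin{lemma}\label{lem:slabs}
Fix $y\in S^{d-1}$ and $0<h\le a$, and let $S_t=\{z:t-h\le\inr{z,y}\le t\}$.
\begin{description}
\item{(a)} If $J\ge1$ and $|t|\le J$, then for every $L$,
\[
\PROB\{X\in S_t\setminus8JL\}\le h\big(C_0\,\PROB\{X^{(y)}\notin L\}\big)^{4J}~,
\qquad C_0=\frac{2}{ac_0}~.
\]
\item{(b)} Let $b=a/2$, assume that $h\le b$, and let $Y_r$ be $X$ conditioned on
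$S_r$. Then for every $L$,
\[
\PROB\{X^{(y)}\notin(6/b)L\}\le C\max_{r\in\{-b,0,b\}}\PROB\{Y_r\notin L\}~.
\]
\end{description}
\end{lemma}

\begin{proof}
For a Borel set $B$ let $u_B(t)=h^{-1}\PROB\{X\in B\cap S_t\}$. Then $u_B\le1$, and
by Fubini's theorem,
\[
\PROB\{X\in B,\ s_0\le\inr{X,y}\le s_1-h\}\le\int_{s_0}^{s_1}u_B
\le\PROB\{X\in B,\ s_0-h\le\inr{X,y}\le s_1\}~.
\]
Let $\theta\in(0,1)$ and $\lambda\ge2/\theta$. If $z_0\in L$ and
$z_1\notin\lambda L$, then $(1-\theta)z_0+\theta z_1\notin L$. Also,
$(1-\theta)S_s+\theta S_t=S_{(1-\theta)s+\theta t}$. Hence \eqref{eq:BM-ineq} and
$u_L\le1$ give
\begin{equation}\label{eq:dilate}
u_L(s)\,u_{(\lambda L)^c}(t)^\theta\le u_{L^c}\big((1-\theta)s+\theta t\big)~.
\end{equation}

(a) Put $p=\PROB\{X^{(y)}\notin L\}$. We may assume that $p\le ac_0$, as otherwise
the bound exceeds $h$. Take $\theta=1/(4J)$ and $\lambda=8J$, and integrate
\eqref{eq:dilate} over $s\in[-1/2,1/2]$. The argument on the right stays in
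$[-3/4,3/4]$, so the integral of the right-hand side is at most
$p/(1-\theta)\le2p$. On the left,
\[
\int_{-1/2}^{1/2}u_L\ge\PROB\{|\inr{X,y}|\le a\}-p\ge ac_0~.
\]
Thus $u_{(\lambda L)^c}(t)^\theta\le C_0p$, which is the claim.

(b) Let $p$ be the maximum on the right. We may assume that $p\le1/2$. By
\eqref{eq:density}, $u_L(\pm b)\ge c_0/2$, and clearly $u_{L^c}(0)\le p$. For
$0<|t|\le2$ take $s=-b\,\mathrm{sign}(t)$ and $\theta=b/(|t|+b)\ge b/3$, so that
$(1-\theta)s+\theta t=0$. With $\lambda=6/b$, inequality \eqref{eq:dilate} yields
$u_{(\lambda L)^c}(t)\le u_{(\lambda L)^c}(t)^\theta\le2p/c_0$. Integrate over
$t\in[-1,1+h]$ and divide by $\PROB\{|\inr{X,y}|\le1\}\ge2ac_0$.
\end{proof}

The contraction principle converts such comparisons into inequalities for suprema.
It does not require log-concavity. A maximum over the empty set is understood to
be zero.

\begin{lemma}\label{lem:contraction}
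Let $Z$ be an integrable random vector, and let ${\cal S}_1,\ldots,{\cal S}_\ell$ be
independent random finite subsets of $\R^d$. Suppose that for some
$\kappa,\lambda\ge1$,
\[
\PROB\{{\cal S}_g\not\subset\lambda L\}\le\kappa\,\PROB\{Z\notin L\}
\qquad\text{for every $g$ and every $L$.}
\]
Then for every finite $K\subset\R^d$,
\[
\E\max_{v\in K}\sum_{g=1}^\ell\max_{z\in{\cal S}_g}|\inr{z,v}|
\le\kappa\lambda\Big(2R_\ell(Z,K)+\ell\max_{v\in K}\E|\inr{Z,v}|\Big)~.
\]
\end{lemma}

\begin{proof}
Let ${\cal S}$ be one of the sets and put $Z'=\kappa\lambda Z$. Let
$\varphi:\R^d\to\R$ be even and convex, with $\varphi(0)=0$. Apply the assumption
to $L=\{z:\varphi(\lambda z)\le s\}$ and integrate over $s>0$. Together with
convexity, this gives
\begin{equation}\label{eq:order}
\E\max_{z\in{\cal S}}\varphi(z)\le\kappa\E\varphi(\lambda Z)\le\E\varphi(Z')~.
\end{equation}
Now fix $\psi:K\to\R$, let $v_0$ be a maximizer of $\psi$, and set
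$\Phi(z)=\max_{v\in K}(\psi(v)+\inr{z,v})$. The function
$\Phi(z)-\Phi(0)-\inr{z,v_0}$ is nonnegative. It is therefore at most
\[
\varphi(z)=\Phi(z)+\Phi(-z)-2\Phi(0)~,
\]
which is even, convex and vanishes at $0$. Hence
$\Phi(\pm z)\le\Phi(0)+|\inr{z,v_0}|+\varphi(z)$. Using \eqref{eq:order} for both
$\varphi$ and $|\inr{\cdot,v_0}|$,
\begin{align*}
\E\max_{v\in K}\Big(\psi(v)+\max_{z\in{\cal S}}|\inr{z,v}|\Big)
&\le\Phi(0)+\E\varphi(Z')+\E|\inr{Z',v_0}|\\
&\le\Phi(0)+\tfrac12\E\varphi(2Z')+\E|\inr{Z',v_0}|\\
&=\E\max_{v\in K}\big(\psi(v)+2\eps_1\inr{Z',v}\big)+\E|\inr{Z',v_0}|~.
\end{align*}
Apply this to the $\ell$ summands one after another, each time conditioning on all
the others.
\end{proof}

\section{Counting the points that cross a hyperplane}\label{sec:cross}

If $X_i$ belongs to exactly one of the half-spaces $H(y,t)$ and $H(y+v,t)$, then
$|\inr{X_i,y}-t|\le|\inr{X_i,v}|$. The main result of this section bounds the
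number of such indices uniformly in $v$. It takes the place of the estimates of the
two terms in \eqref{eq:LM}.

\begin{tcolorbox}
\begin{theorem}\label{thm:cross}
Let $0<\eta\le a$, $k=\lceil\eta N\rceil$, $y\in S^{d-1}$ and $t\in\R$. Let $K$ be a
finite set of vectors of length at most $2\eta$ such that
$R_k(X^{(y)},K)\le2k\eta$. Set
\[
M=\max_{v\in K}\big|\{i\le N:|\inr{X_i,y}-t|\le|\inr{X_i,v}|\}\big|~.
\]
Then $\PROB\{M>C(k+u)\}\le e^{-u}$ for every $u\ge0$.
\end{theorem}
\end{tcolorbox}

\subsection{Proof of Theorem \ref{thm:cross}}

Write $\xi_i=\inr{X_i,y}$. Let $C_2\ge1$ and $j_0\ge1$ be absolute constants to be
chosen. For $j>j_0$ define
\begin{align*}
B_j&=\{z:|\inr{z,y}-t|\le2^j\eta,\ |\inr{z,y}|\le C_2j\}~,\\
M_j&=\max_{v\in K}\big|\{i:X_i\in B_j,\ |\inr{X_i,v}|>2^{j-1}\eta\}\big|~,\\
M_j'&=\big|\{i:|\xi_i-t|\le2^j\eta,\ |\xi_i|>C_2j\}\big|~,
\end{align*}
and let $M'=|\{i:|\xi_i-t|\le2^{j_0}\eta\}|$. Sorting the indices according to the
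size of $|\xi_i-t|$, we get
\begin{equation}\label{eq:layers}
M\le M'+\sum_{j>j_0}M_j'+\sum_{j>j_0}M_j~.
\end{equation}
By \eqref{eq:density}, $\E M'\le2^{j_0+1}k$ and
$\E M_j'\lesssim2^jke^{-cC_2j}$. Fix $C_2$ for which the latter bound is at most
$2^{-j}k$.

We claim that, with $\ell_j=\lceil2^{-j/2}k\rceil$,
\begin{equation}\label{eq:layer}
\PROB\{M_j\ge\ell_j\}\lesssim j2^{-j/2}~,
\end{equation}
where the constant does not depend on $j_0$. Fix $j$ and put $\ell=\ell_j$, so that
$\ell\le k\le N$. Partition $\{1,\ldots,N\}$ into groups $I_1,\ldots,I_\ell$ whose
sizes are between $N/(2\ell)$ and $2N/\ell$. Let
\[
{\cal S}_g=\{X_i:i\in I_g\}\cap B_j~,\qquad
V=\max_{v\in K}\sum_{g=1}^\ell\max_{z\in{\cal S}_g}|\inr{z,v}|~.
\]
We estimate $\E V$ from both sides.

The law of $V$ does not change if the sample is reordered by an independent uniform
permutation. On the event $\{M_j\ge\ell\}$, fix a vector $v$ and $\ell$ sample
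points that witness it. After the reordering, a given group contains one of these
points with probability at least $1-(1-\ell/N)^{N/(2\ell)}\ge1/3$. Therefore
\begin{equation}\label{eq:Vlow}
\E V\ge\frac\ell3\,2^{j-1}\eta\ \PROB\{M_j\ge\ell\}~.
\end{equation}

For the upper bound, put $J=C_2j+1$ and $p=\PROB\{X^{(y)}\notin L\}$. The set $B_j$
is covered by at most $2^{j+2}$ slabs $S_s$ of thickness $h=\eta$ with $|s|\le J$,
and $|I_g|\le2^{j/2+1}/\eta$. If $C_0p\le1/2$, then Lemma \ref{lem:slabs}(a) and
the union bound show that
\[
\PROB\{{\cal S}_g\not\subset8JL\}\le2^{3j/2+3}(C_0p)^{4j+4}\le C_0p~.
\]
If $C_0p>1/2$, this probability is trivially at most $2C_0p$. Thus Lemma
\ref{lem:contraction} applies with $Z=X^{(y)}$, $\kappa=2C_0$ and
$\lambda=8J\lesssim j$. Since $R_\ell(X^{(y)},K)\le2k\eta$ and
$\E|\inr{X^{(y)},v}|\lesssim|v|\le2\eta$, we obtain $\E V\lesssim jk\eta$.
Comparing this with \eqref{eq:Vlow} proves \eqref{eq:layer}.

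Choose $j_0$ so that the bounds \eqref{eq:layer}, summed over $j>j_0$, add up to at
most $1/4$. Then, with probability at least $3/4$, we have $M_j<2^{-j/2}k$ for all
$j>j_0$. Markov's inequality takes care of the other terms in \eqref{eq:layers},
and so $\PROB\{M\le Ck\}\ge1/2$.

Finally, $M$ is a maximum of sums of $\{0,1\}$-valued functions of independent
variables, and hence it is self-bounding. By
\cite[Section 3.3 and Theorem 6.12]{BLM}, $\mathrm{Var}(M)\le\E M$ and
\[
\PROB\{M\ge\E M+s\}\le\exp\Big(-\frac{s^2}{2\E M+2s/3}\Big)\qquad(s>0)~.
\]
The variance bound and the bound on the median imply that $\E M\lesssim k$. The
tail bound then completes the proof. \qed

\section{Chaining down to the critical level}\label{sec:upper}

We now prove the upper half of Theorem \ref{thm:main}. Changing one observation
changes $D_N(A)$ by at most $1/N$. By the bounded differences inequality
\cite{BLM},
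\begin{equation}\label{eq:bd}
\PROB\{\pm(D_N(A)-\E D_N(A))\ge s\}\le e^{-2Ns^2}\qquad(s\ge0)~.
\end{equation}

\begin{proposition}\label{prop:upper}
If $\delta$ is feasible, then $\E D_N(A)\lesssim\delta+\Lambda_N(A,\delta)$.
\end{proposition}

\begin{proof}
Put $\eta=\delta+\Lambda_N(A,\delta)$. We may assume that $\eta\le a$. In view of
\eqref{eq:bd} and $\delta\ge N^{-1/2}$, it suffices to show that
$D_N(A)\lesssim\eta$ with probability at least $1/2$.

Take an admissible sequence for which the supremum in the definition of
$\Gamma(A,\delta)$ is at most $2\delta\sqrt N$, and let $\pi_nx$ be a nearest point
to $x$ in $A_n$. Let $n_1$ be the smallest integer with $2^{n_1}\ge4\delta N$. Then
for every $x\in A$,
\begin{equation}\label{eq:chain}
|x-\pi_{n_1}x|\le2\delta\qquad\text{and}\qquad
\sum_{n\le n_1}2^{n/2}|x-\pi_nx|^{1/2}\lesssim\delta\sqrt N~.
\end{equation}
Let $T_n=4^{-n}\mathbb Z\cap[-2^n,2^n]$, and let $\sigma_nt$ be a nearest point to
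$t$ in $T_n$. Each marginal has variance one and a density bounded by one. Hence
the points of $T_n$ divide the line into intervals that have probability at most
$4^{-n}$ under every $F_x$.

\medskip\noindent\emph{The net.} Let $f_{n,x,t}$ be the indicator of
$H(\pi_nx,\sigma_nt)$ and set $f_{-1,x,t}=0$. As $x$ and $t$ vary, there are at most
$\exp(C2^n)$ links $f_{n,x,t}-f_{n-1,x,t}$. They are bounded by one, and by
\eqref{eq:wedge-up} their second moments are at most
$C(|\pi_nx-\pi_{n-1}x|+4^{-n})$, where we put $\pi_{-1}=\pi_0$. By Bernstein's
inequality and the union bound, with probability at least $3/4$, the empirical mean
of every link of every level $n\le n_1$ differs from its true mean by at most
\[
C\Big(\sqrt{\frac{2^n(|\pi_nx-\pi_{n-1}x|+4^{-n})}{N}}+\frac{2^n}{N}\Big)~.
\]
Summing over $n$ and using \eqref{eq:chain}, we get
\begin{equation}\label{eq:net}
|F_{N,y}(t)-F_y(t)|\lesssim\delta\qquad\text{for all }y\in A_{n_1},\ t\in T_{n_1}~.
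\end{equation}

\medskip\noindent\emph{The remainder.} For $y\in A_{n_1}$ let $K_y$ consist of the
vectors $x-y$ with $\pi_{n_1}x=y$, where $x$ ranges over a finite subset of $A$. Put
$k=\lceil\eta N\rceil$. By subadditivity,
$R_k(X^{(y)},K_y)\le2k\Lambda_N(A,\delta)\le2k\eta$, so Theorem \ref{thm:cross}
applies. There are at most $\exp(Ck)$ pairs $(y,t)\in A_{n_1}\times T_{n_1}$. Hence,
with probability at least $3/4$,
\[
|F_{N,x}(t)-F_{N,\pi_{n_1}x}(t)|\lesssim k/N\lesssim\eta
\qquad\text{for all $x$ and all }t\in T_{n_1}~.
\]
Together with \eqref{eq:net} and \eqref{eq:wedge-up}, this shows that
$|F_{N,x}(t)-F_x(t)|\lesssim\eta$ for $t\in T_{n_1}$. By monotonicity the bound
extends to all $t\in\R$, at the cost of adding $4^{-n_1}\le\delta$.
\end{proof}

\section{The critical level is necessary}\label{sec:lower}

Applying Khintchine's inequality at the median of a single marginal, we see that
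\begin{equation}\label{eq:trivial}
3\,\E D_N(A)\ge N^{-1/2}~.
\end{equation}
We treat the two ingredients of $\rho_N(A)$ in turn.

\subsection{The chaining condition}

For a finite set $T\subset\R^N$ let $b(T)=\E\max_{u\in T}\sum_i\eps_iu_i$, and
define $g(T)$ in the same way with standard Gaussian variables in place of the
signs. Talagrand's majorizing measures theorem \cite{Tal} states that $g(T)$ and
$\gamma_2(T)$ are equivalent up to absolute constants. The theorem of Bednorz and
Lata{\l}a \cite{BeL} states that $T\subset T'+T''$ for some sets with
$\sup_{u\in T'}\|u\|_1\le C_3b(T)$ and $g(T'')\le C_3b(T)$, where $C_3$ is an
absolute constant.

\begin{lemma}\label{lem:cube}
If distinct points of $T\subset\{0,1\}^N$ differ in at least $s$ coordinates, then
$b(T)\ge c\min\{s,\gamma_2(T)\}$.
\end{lemma}

\begin{proof}
We may assume that $C_3b(T)\le s/16$. Write each $u\in T$ as $u'+u''$ with
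$u'\in T'$ and $u''\in T''$, and let $\tilde u$ be the nearest point to $u''$ in
$[0,1]^N$. Since $|u_i-\tilde u_i|\le\min\{1,|u_i'|\}$, we have
$|u-\tilde u|^2\le s/16$. Thus, for distinct $u,w\in T$,
\[
|u''-w''|\ge|\tilde u-\tilde w|\ge|u-w|-\sqrt s/2\ge|u-w|/2~.
\]
By the Sudakov--Fernique inequality \cite{LT}, $g(T)\le2g(T'')\le2C_3b(T)$.
\end{proof}

\begin{proposition}\label{prop:entropy}
There is an absolute constant $c_2\le1/3$ such that $\delta$ is feasible whenever
$\E D_N(A)\le c_2\delta$.
\end{proposition}

\begin{proof}
By \eqref{eq:trivial}, $\delta\ge N^{-1/2}$ and $\delta N\ge1/(3c_2)$. Let
$u_x=(\IND_{H(x,0)}(X_i))_{i\le N}$. By desymmetrization \cite{LT} and
\eqref{eq:trivial},
\begin{equation}\label{eq:desym}
\E\sup_{x\in A}\sum_{i=1}^N\eps_i(u_x)_i\le2N\,\E D_N(A)+\sqrt N\le5c_2\delta N~.
\end{equation}
Let $B$ be a maximal $\delta$-separated subset of $A$, and let $B'\subset B$
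satisfy $\log|B'|\le c_1\delta N/32$. By \eqref{eq:wedge-low}, Chernoff's bound and
the union bound, the event
\[
|u_x-u_y|^2\ge\frac{c_1}{2}N|x-y|\qquad\text{for all }x,y\in B'
\]
has probability at least $1-|B'|^2e^{-c_1\delta N/8}$. This is at least $1/2$ when
$c_2$ is small. Apply Lemma \ref{lem:cube} on this event, and note that
$b(T)\ge0$ for every $T$. With \eqref{eq:desym} we get
\[
\min\big\{\delta N,\ \sqrt N\gamma_2(B',\sq)\big\}\lesssim c_2\delta N~.
\]
For small $c_2$ it follows that $\gamma_2(B',\sq)\lesssim c_2\delta\sqrt N$.

Suppose that $\log|B|>c_1\delta N/32$. Then we could take
$|B'|=\lfloor e^{c_1\delta N/32}\rfloor$, and since $B'$ is $\delta$-separated,
\[
\gamma_2(B',\sq)\ge c\sqrt{\delta\log|B'|}\ge c'\delta\sqrt N~.
\]
This is impossible when $c_2$ is small. Therefore we may take $B'=B$. Every point
of $A$ is within distance $\delta$ of $B$, and so
$\Gamma(A,\delta)\le\gamma_2(B,\sq)\le\delta\sqrt N$.
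\end{proof}

\subsection{The local term}

\begin{proposition}\label{prop:local}
There is an absolute constant $c_3$ such that, if $N^{-1/2}\le\delta\le c_3$ and
$\E D_N(A)\le\delta$, then $\Lambda_N(A,\delta)\lesssim\delta$.
\end{proposition}

\begin{proof}
Fix $y\in A$ and a finite set $K\subset\{x-y:x\in A,\ |x-y|\le2\delta\}$ that
contains $0$. Put $k=\lceil\delta N\rceil$. Let $\beta\ge8/c_0$ be an absolute
constant to be chosen, and set
\[
c_3=\frac{a}{2\beta}~,\qquad h=\beta\delta~,\qquad\ell=\lfloor c_0hN/2\rfloor~.
\]
Since $\delta N\ge1$, we have $\max\{k,2\}\le c_0hN/4\le\ell\le\beta k$. We use the
notation of Lemma \ref{lem:slabs}. Fix $r\in\{-b,0,b\}$, and let $W$ be a sum of
$\ell$ independent copies of $Y_r$. The main step is to show that
\begin{equation}\label{eq:push}
\PROB\Big\{\max_{v\in K}\inr{W,v}>\ell h\Big\}\le\frac16~.
\end{equation}

Assume the contrary, and condition on the set of indices $\{i:X_i\in S_r\}$. The
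$X_i$ remain independent, and those in $S_r$ are distributed as $Y_r$. The size of
this set is binomial with mean at least $c_0hN\ge8$, so by Chebyshev's inequality
it is at least $\ell$ with probability at least $1/2$. When that happens, let $I$
consist of its first $\ell$ elements, realize $W$ as $\sum_{i\in I}X_i$, and let
$v^*$ be the maximizer of $\inr{W,\cdot}$ on $K$, ties being broken by a fixed
rule. Otherwise put $I=\emptyset$ and $v^*=0$. Set $x^*=y+v^*\in A$ and
\[
Q(x)=|\{i:\inr{X_i,x}>r\}|~.
\]
We consider the contribution of each index to $Q(x^*)-Q(y)$.

Let $i\in I$. Given $W=w$, the vector $X_i$ has a density proportional to
$f(z)f^{*(\ell-1)}(w-z)$, where $f$ is the density of $Y_r$. This density is
log-concave, and by exchangeability its mean is $w/\ell$. The vector $v^*$ is
determined by $w$. Thus, when $\inr{w,v^*}>\ell h$, Gr\"unbaum's inequality shows
that $\inr{X_i,v^*}>h$ with conditional probability at least $1/e$. In that case
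$\inr{X_i,x^*}>r\ge\inr{X_i,y}$, and the index $i$ contributes $1$.

No index with $X_i\in S_r$ has a negative contribution, because it is not counted
in $Q(y)$. If $X_i\notin S_r$, then $X_i$ is conditionally independent of $v^*$. By
\eqref{eq:wedge-up}, its contribution is nonzero with conditional probability at
most $2C_1\delta/(1-h)\le4C_1\delta$. Altogether,
\[
\E\big(Q(x^*)-Q(y)\big)\ge\frac{\ell}{12e}-4C_1\delta N~.
\]
On the other hand, by \eqref{eq:wedge-up} again,
$Q(x^*)-Q(y)\le2ND_N(A)+2C_1\delta N$. It follows that
\[
2\,\E D_N(A)\ge\Big(\frac{c_0\beta}{48e}-6C_1\Big)\delta~,
\]
which is a contradiction when $\beta$ is large enough. This proves
\eqref{eq:push}.

The same argument, applied to $Q(x)=|\{i:\inr{X_i,x}<r-h\}|$ and the minimizer of
$\inr{W,\cdot}$, proves \eqref{eq:push} for $-W$. Hence
$\PROB\{\|W\|_K>\ell h\}\le1/3$. Since $W$ is log-concave, Borell's lemma gives
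$\E\|W\|_K\lesssim\ell h\lesssim k\delta$. Using desymmetrization and
$\|\E W\|_K\le\E\|W\|_K$,
\begin{equation}\label{eq:three}
R_k(Y_r,K)\le R_\ell(Y_r,K)\le2\E\|W-\E W\|_K+\|\E W\|_K\lesssim k\delta~.
\end{equation}

It remains to pass from the three thin slabs to $X^{(y)}$. Let $Z$ be distributed
as the uniform mixture of $Y_{-b},Y_0,Y_b$. Splitting the sum according to the
component of the mixture and using \eqref{eq:three}, we have
$R_k(Z,K)\lesssim k\delta$. By \eqref{eq:strip} and $\PROB\{X\in S_r\}\ge c_0h$,
also $\E|\inr{Z,v}|\lesssim\delta$ for $v\in K$. By Lemma \ref{lem:slabs}(b), the
sets ${\cal S}_i=\{X_i^{(y)}\}$ satisfy the assumption of Lemma
\ref{lem:contraction} with absolute constants $\kappa$ and $\lambda$. Therefore
\[
R_k(X^{(y)},K)\le\E\max_{v\in K}\sum_{i=1}^k\big|\inr{X_i^{(y)},v}\big|\lesssim k\delta~.
\qedhere
\]
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thm:main}.}
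Since $D_N(A)\le1$, Proposition \ref{prop:upper} gives
$\E D_N(A)\lesssim\rho_N(A)$. For the converse, put $\delta=\E D_N(A)/c_2$. If
$\delta>c_3$, then $\rho_N(A)\le1\lesssim\E D_N(A)$. Otherwise $\delta$ is feasible
by Proposition \ref{prop:entropy}, and $\Lambda_N(A,\delta)\lesssim\delta$ by
Proposition \ref{prop:local}. Thus $\rho_N(A)\lesssim\delta$. The two probability
estimates follow from \eqref{eq:bd}. \qed

\appendix
\section{Appendix: additional proofs}

\subsection{Removing the conditioning}\label{sec:poincare}

Define $\overline\Lambda_N$ and $\overline\rho_N$ as in Definition \ref{def:crit},
with $X$ in place of $X^{(y)}$.

\begin{proposition}\label{prop:poincare}
One always has $\E D_N(A)\lesssim\overline\rho_N(A)$. If
$\mathrm{Var}f(X)\le P^2$ for every $1$-Lipschitz function $f$, then also
$\overline\rho_N(A)\lesssim P\,\E D_N(A)$.
\end{proposition}

\begin{proof}
Let $K$ be a finite set of vectors of length at most $2\delta$, and put
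$q=\PROB\{|\inr{X,y}|\le1\}\ge2ac_0$. Lemma \ref{lem:contraction}, with $Z=X$,
$\lambda=1$ and $\kappa=1/q$, shows that
$R_k(X^{(y)},K)\lesssim R_k(X,K)+k\delta$.

In the other direction, for a fixed $w$, the function
$f(z)=\|w\pm z\|_K$ is $2\delta$-Lipschitz. By the Cauchy--Schwarz inequality,
$|\E f(X^{(y)})-\E f(X)|\le2\delta P/\sqrt q$. Replacing the summands one at a time,
we get $R_k(X,K)\le R_k(X^{(y)},K)+CPk\delta$. Since $P\ge1$ by isotropy, both
claims follow from Theorem \ref{thm:main}.
\end{proof}

When the coordinates of $X$ are independent, $P$ is an absolute constant, by
Bobkov's one-dimensional Poincar\'e inequality \cite{Bob} and tensorization.

Here is the example announced in the introduction. Let $m=2^{N^2}$, let
$e_0,\ldots,e_m$ be the standard basis of $\R^{m+1}$, and set
\[
A=\big\{\sqrt{1-N^{-2}}\,e_0+N^{-1}e_j:1\le j\le m\big\}~.
\]
All distances in $A$ equal $\sqrt2/N$, so $\gamma_1(A)$ is of order $N$. If $X$ is
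Gaussian, take $\delta=2N^{-1/3}$. Then $\Gamma(A,\delta)=0$ and
$\overline\Lambda_N(A,\delta)\lesssim N^{-1}\sqrt{(\log m)/k}\lesssim N^{-1/3}$.
Hence $\E D_N(A)\lesssim N^{-1/3}$. If the coordinates of $X$ are independent
symmetric exponential variables, then $R_k\ge R_1$ shows that
$\overline\Lambda_N(A,\delta)\ge c(\log m)/(Nk)\ge c'/\delta$ for every
$\delta\ge N^{-1/2}$. Hence $\E D_N(A)\ge c$.

\subsection{Proof of Corollary \ref{cor:free}}

We first show that for $\delta\ge N^{-1/2}$,
\begin{equation}\label{eq:gamma1}
\overline\Lambda_N(A,\delta)\lesssim\delta+\frac{\gamma_1(A)}{\delta N}~.
\end{equation}
Take an admissible sequence with $\sum_n2^n|x-\pi_nx|\le2\gamma_1(A)$ for all
$x\in A$, and let $n_0$ be the smallest integer with $2^{n_0}\ge k$. By
\eqref{eq:density} and Bernstein's inequality, for $u\ge k$ and $v\in\R^d$,
\[
\PROB\Big\{\Big|\sum_{i=1}^k\eps_i\inr{X_i,v}\Big|>Cu|v|\Big\}\le2e^{-u}~.
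\]
Write $x-y=(\pi_{n_0}x-y)+\sum_{n>n_0}(\pi_nx-\pi_{n-1}x)$. Apply the last
inequality with $u=4\tau2^n$ to all the links of level $n\ge n_0$, where $\tau\ge1$.
With probability at least $1-Ce^{-\tau}$, for all $x\in A$ with $|x-y|\le2\delta$,
\[
\Big|\sum_{i=1}^k\eps_i\inr{X_i,x-y}\Big|\lesssim\tau\big(k\delta+\gamma_1(A)\big)~.
\]
Integration over $\tau$ gives \eqref{eq:gamma1}. By Proposition
\ref{prop:poincare}, it follows that $\E D_N(A)\lesssim\delta$ for every feasible
$\delta\ge\sqrt{\gamma_1(A)/N}$.

Since $\Gamma(A,\delta)\le\gamma_2(A,\sq)$ and $\gamma_1(A)\le\gamma_2(A,\sq)^2$, we
may take $\delta=\gamma_*/\sqrt N$. This is the upper bound in (i).

For (ii), use the same sequence to estimate $\Gamma(A,\delta)$ when
$\delta\ge\sqrt{\gamma/N}$. The terms with $2^n>2\gamma/\delta$ vanish, and those
with $2^n\le\gamma$ add up to at most $C\sqrt\gamma$. At most $C\log(eN/\gamma)$
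terms remain. By the Cauchy--Schwarz inequality,
$\Gamma(A,\delta)\lesssim\sqrt{\gamma\log(eN/\gamma)}$. Thus
$\delta=C\sqrt{(\gamma/N)\log(eN/\gamma)}$ is feasible.

We turn to the lower bound in (i). Let $B\subset A$ be finite, with all distances
at least $4\delta_0$, where $\delta_0\le1$, and let $\delta\le\delta_0$. Given an
admissible sequence of $A$, replace each point of $A_n$ by a nearest point of $B$,
and call the resulting set $B_n$. For $y\in B$ we have
$\dist(y,B_n)\le2\dist(y,A_n)$, and $\dist(y,B_n)=0$ if $\dist(y,A_n)<2\delta$.
Hence $\dist(y,B_n)\le4(\dist(y,A_n)-\delta)_+$, and so
$\gamma_2(B,\sq)\le2\Gamma(A,\delta)$. Consequently,
\begin{equation}\label{eq:finite}
\rho_N(A)\ge\min\Big\{\delta_0,\ \frac{\gamma_2(B,\sq)}{2\sqrt N}\Big\}~.
\end{equation}
The metric $\sq$ is the canonical metric of L\'evy's Brownian motion. By the
majorizing measures theorem, $\gamma_2(A,\sq)$ is therefore equivalent to the
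supremum of $\gamma_2(B,\sq)$ over finite subsets $B$. Let $N\to\infty$ in
\eqref{eq:finite} and recall \eqref{eq:trivial}. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Both examples are indexed by sequences $\omega=(i_1,\ldots,i_n)$ with
$1\le i_j\le2^{1/r_j}$, where $r_j$ is a geometric sequence of ratio at most $1/2$.
In both, two sequences that first differ in position $j$ are at a distance of order
$r_j$. In this situation $\gamma_1\lesssim n$. Indeed, when
$2/r_j\le2^s<2/r_{j+1}$, let the $s$-th set of the admissible sequence contain one
representative of each initial segment of length $j$. Use a single point when
$2^s<2/r_1$, and the whole set when $2^s\ge2/r_n$. Each of these ranges of $s$
contributes at most a constant.

\medskip\noindent(i) Take $r_j=2^{-j}$ and orthonormal vectors $e_0$ and $e_{j,i}$.
Let $A$ consist of the points
\[
x_\omega=\Big(1-\sum_jr_j^2\Big)^{1/2}e_0+\sum_jr_je_{j,i_j}~.
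\]
Let $g_{j,i}$ be independent standard Gaussian variables. The process
$G_\omega=\sum_j\sqrt{r_j}\,g_{j,i_j}$ satisfies
$\E(G_\omega-G_{\omega'})^2\lesssim|x_\omega-x_{\omega'}|$ and
$\E\max_\omega G_\omega\ge cn$. Hence $\gamma_2(A,\sq)\ge c'n$. Apply
\eqref{eq:finite} with $B=A$ and $\delta_0=2^{-n}/4=n/\sqrt N$, and then Theorem
\ref{thm:main}.

\medskip\noindent(ii) Take $r_j=16^{-(n+j)}$, so that $N=r_n^{-2}$. Let $U$ be
uniform on $[-1,1]$, and let $\alpha_{j,i},\zeta_{j,i}$ be symmetric signs, all
these variables being independent. Put $E_j=(nr_j/2,\,nr_j]$. Given $\omega$, set
$h_0=U$ and
\[
h_j=r_j\zeta_{j,i_j}+
\begin{cases}
\alpha_{j,i_j}|h_{j-1}|&\text{if }|h_{j-1}|\in E_j~,\\
h_{j-1}&\text{otherwise.}
\end{cases}
\]
Let $h_\omega=h_n$. Randomizing the sign on a symmetric set preserves a symmetric
law, so $h_j$ is distributed as $U+\sum_{l\le j}r_l\zeta_{l,1}$. Its density is at
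most $1/2$ and equals $1/2$ on $[-1/2,1/2]$. In particular,
$\PROB\{|h_{j-1}|\in E_j\}=nr_j/2\le e^{-2n}$. Since
$|h_j-h_{j-1}|\le r_j+2nr_j\IND_{\{|h_{j-1}|\in E_j\}}$, we have
$\E\exp(|h_j-h_{j-1}|/r_j)\le2e$.

Suppose that $\omega$ and $\omega'$ first differ in position $j$. By the last
estimate, the $\psi_1$ norm of $h_\omega-h_{\omega'}$ is at most $Cr_j$. With
probability at least $2/5$, neither recursion ever uses the first case, and the two
signs $\zeta$ at step $j$ differ. On that event $|h_\omega-h_{\omega'}|\ge r_j$.
Thus the $\psi_1$ and $L_2$ distances are both of order $r_j$. The functions
$h_\omega$ are bounded by $2$ and have a common variance, which is at least $1/3$.
After normalization they form a class ${\cal H}$ that satisfies \eqref{eq:BMass},
with $\gamma_1({\cal H})\lesssim n$.

Now take $N$ independent copies of all the variables, indicated by a superscript
$s$, and choose $\omega$ greedily. Given $i_1,\ldots,i_{j-1}$, let
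$I_j=\{s:|h_{j-1}^s|\in E_j\}$ and let $i_j$ maximize
$\sum_{s\in I_j}\alpha_{j,i}^s$. This choice is independent of the signs $\zeta$ of
step $j$. Therefore the variables $|h_j^s|$ have the same joint law as for a fixed
$\omega$, and $|I_j|$ is binomial with mean $Nnr_j/2$. With probability at least
$1/2$ we have $|I_j|\ge Nnr_j/4\ge1/r_j$. The expected maximum of $m$ independent
sums of $\ell$ signs is at least $c\sqrt{\ell\log m}$ when $m\le2^\ell$. It follows
that
\[
\E\sum_{s\in I_j}\alpha^s_{j,i_j}\ge c\sqrt{Nn}~.
\]
If $s\in I_j$, then $|h_l^s|\ge nr_j/2-16r_j/15>nr_{j+1}$ for all $l\ge j$. Hence
$s$ belongs to no later set $I_l$, and the sign of $h_\omega^s$ is
$\alpha^s_{j,i_j}$. If $s$ belongs to none of the sets $I_j$, then changing the
signs of $U^s$ and of all the $\zeta^s_{j,i}$ leaves these sets and $\omega$
unchanged and reverses the sign of $h_\omega^s$. Such indices therefore contribute
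zero on average, and
\[
\E\sum_{s=1}^N\mathrm{sign}(h_\omega^s)\ge cn\sqrt{Nn}~.
\]
Since $F_h(0)=1/2$ for every $h\in{\cal H}$, the sum on the left is at most
$2N\sup_{h\in{\cal H}}\|F_{N,h}-F_h\|_\infty$. \qed

\begin{thebibliography}{99}

\bibitem{BaL} M.-F. Balcan and P.M. Long.
Active and passive learning of linear separators under log-concave distributions.
In {\em Conference on Learning Theory}, 2013.

\bibitem{BMgauss} D. Bartl and S. Mendelson.
Empirical approximation of the gaussian distribution in $\R^d$.
arXiv:2309.02013.

\bibitem{BMdkw} D. Bartl and S. Mendelson.
A uniform Dvoretzky-Kiefer-Wolfowitz inequality. arXiv:2312.06442.

\bibitem{BMmarg} D. Bartl and S. Mendelson.
On the structure of marginals in high dimensions. arXiv:2603.17291.

\bibitem{BeL} W. Bednorz and R. Lata{\l}a.
On the boundedness of Bernoulli processes.
{\em Annals of Mathematics}, 180:1167--1203, 2014.

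\bibitem{Bob} S.G. Bobkov.
Isoperimetric and analytic inequalities for log-concave probability measures.
{\em Annals of Probability}, 27:1903--1921, 1999.

\bibitem{Bor} C. Borell.
Convex measures on locally convex spaces.
{\em Arkiv f\"or Matematik}, 12:239--252, 1974.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart.
{\em Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas, and B.-H. Vritsiou.
{\em Geometry of Isotropic Convex Bodies}. American Mathematical Society, 2014.

\bibitem{DMS} S. Dirksen, S. Mendelson, and A. Stollenwerk.
Sharp estimates on random hyperplane tessellations.
{\em SIAM Journal on Mathematics of Data Science}, 4:1396--1419, 2022.

\bibitem{DS} S. Dirksen and N.Q.D. Strachan.
A resolution of the Gaussian hyperplane tessellation conjecture on the sphere.
arXiv:2508.05194.

\bibitem{DKW} A. Dvoretzky, J. Kiefer, and J. Wolfowitz.
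Asymptotic minimax character of the sample distribution function and of the
classical multinomial estimator.
{\em Annals of Mathematical Statistics}, 27:642--669, 1956.

\bibitem{GK} E. Gin\'e and V. Koltchinskii.
Concentration inequalities and asymptotic results for ratio type empirical
processes. {\em Annals of Probability}, 34:1143--1216, 2006.

\bibitem{KLS} R. Kannan, L. Lov\'asz, and M. Simonovits.
Isoperimetric problems for convex bodies and a localization lemma.
{\em Discrete and Computational Geometry}, 13:541--559, 1995.

\bibitem{LT} M. Ledoux and M. Talagrand.
{\em Probability in Banach Spaces}. Springer, 1991.

\bibitem{LV} L. Lov\'asz and S. Vempala.
The geometry of logconcave functions and sampling algorithms.
{\em Random Structures and Algorithms}, 30:307--358, 2007.

\bibitem{LM} G. Lugosi and S. Mendelson.
Multivariate mean estimation with direction-dependent accuracy.
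arXiv preprint, October 2020.

\bibitem{Mas} P. Massart.
The tight constant in the Dvoretzky-Kiefer-Wolfowitz inequality.
{\em Annals of Probability}, 18:1269--1283, 1990.

\bibitem{OR} S. Oymak and B. Recht.
Near-optimal bounds for binary embeddings of arbitrary sets. arXiv:1512.04433.

\bibitem{Tal} M. Talagrand.
{\em Upper and Lower Bounds for Stochastic Processes}, second edition.
Springer, 2021.

\end{thebibliography}

\end{document}
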